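\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}{Remark}[section]
\newtheorem{Example}{Example}[section]
\numberwithin{equation}{section}
\def\R{\mathbb R}\def\E{\mathbb E}\def\P{\mathbb P}\def\F{\mathbb F}
\def\Pc{\mathscr P}\def\Wc{\mathcal W}\def\Fc{\mathcal F}\def\Lc{\mathcal L}
\def\Vc{\mathcal V}\def\Ec{\mathcal E}\def\Hc{\mathcal H}\def\VR{V^{\mathcal R}}
\def\bx{\mathbf x}\def\bz{\mathbf z}\def\bX{\mathbf X}
\def\eps{\varepsilon}\def\vt{\vartheta}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title{Dynamic programming without regularity and a Markovian Feynman--Kac representation for optimal control of McKean--Vlasov dynamics}
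\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study McKean--Vlasov control with common noise and open-loop controls, where the data may depend on the joint law of the state and the action. We prove the dynamic programming principle (DPP) in the strong formulation, at stopping times, for merely Borel data. For Lipschitz dynamics and lower semicontinuous rewards we prove a randomized DPP and a Feynman--Kac formula in which the forward process is Markov and the Poisson marks lie in $\R^n\times(0,1)\times A$, where $A$ is the action space. This corrects and extends the randomized DPP of Bayraktar, Cosso and Pham, which we show to be false as stated. The semicontinuity assumption cannot be dropped. Finally, we characterize the value function as the unique viscosity solution of its Bellman equation when both volatilities are Lipschitz and may be controlled, degenerate and law-dependent.
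\end{abstract}

\section{Introduction}

We consider the optimal control, on a finite horizon, of the McKean--Vlasov equation
\begin{equation}\label{state}
dX_s=b(s,X_s,\alpha_s,\gamma_s)\,ds+\sigma(s,X_s,\alpha_s,\gamma_s)\,dB_s+\sigma^0(s,X_s,\alpha_s,\gamma_s)\,dW_s,\qquad X_t\sim\pi .
\end{equation}
Here $B$ and $W$ are independent Brownian motions, $\alpha$ is an $A$-valued control, and $\gamma_s$ is the conditional law of $(X_s,\alpha_s)$ given the common noise $W$. We write $\pi_s$ for the first marginal of $\gamma_s$. Controls are open-loop and the formulation is strong: $(X,\alpha)$ is adapted to $B$, $W$ and the randomness present at time $t$. The value function is
\begin{equation}\label{value}
V(t,\pi)=\sup_{(X,\alpha)}J(X,\alpha),\qquad J(X,\alpha)=\E\Big[\int_t^TF(s,\gamma_s)\,ds+G(\pi_T)\Big].
\end{equation}
The usual rewards are $F(s,\gamma)=\int f(s,x,a,\gamma)\,d\gamma$ and $G(\pi)=\int g(x,\pi)\,d\pi$.

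Such problems describe the cooperative optimum of a large population \cite{La}. They can be approached by the maximum principle \cite{CD} or by dynamic programming, which needs no convexity. Early versions of the DPP concerned feedback controls, or controls adapted to the common noise; see \cite{PW} and its references. Bayraktar, Cosso and Pham \cite{BCP} addressed open-loop controls, without common noise, by the randomization method of \cite{KP}: the control is driven by a Poisson measure, and one optimizes over its intensity. They represent a decoupled value function $V(t,x,\pi)$ by a backward stochastic differential equation (BSDE) with constrained jumps, and their main result is a randomized DPP for it. We show in Example \ref{E:BCP} that this DPP is false as stated.

Denkert, Kharroubi and Pham \cite{DKP} had already observed that the decoupled function does not disintegrate \eqref{value}. They obtained a Feynman--Kac formula and a randomized DPP for \eqref{value} with common noise, for continuous Lipschitz coefficients that do not involve the law of the action. In both papers the marks are infinite-dimensional: control processes in \cite{BCP}, random variables in \cite{DKP}. The most general non-randomized principles are those of Djete, Possama\"i and Tan \cite{DPT}. They allow Borel data in the weak formulation. For the strong open-loop formulation they need Lipschitz dynamics and regular rewards, and they suggest that such regularity is unavoidable.

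Our first result, Theorem \ref{T:DPP}, is the DPP in the strong formulation \emph{with no regularity assumption}. The data are Borel, and the gain only has to be well defined. The equation need not be well posed, and path dependence is allowed. The one proviso is that controls may use an independent uniform random variable. This does not change $V$ for regular data (Remark \ref{R:seed}), and without it the principle fails (Example \ref{E:seed}). The result cannot be read off from the weak formulation, whose value may be different (Example \ref{E:weak}). We use measurable selection on a Polish space of controls, in the spirit of \cite{ST,ET}.

Our main result, Theorem \ref{T:main}, is a randomized DPP at all stopping times, together with a Feynman--Kac formula. A mark consists of a ball and an action, and it makes the particles in the ball switch at random to that action. The forward process is then the Markov process $(\gamma_s)$ itself. The theorem also gives the correct form of the result of \cite{BCP}, without their uniform continuity assumption (Remark \ref{R:BCP}). The rewards need only be lower semicontinuous. In contrast, no randomization chosen independently of the rewards is exact for all upper semicontinuous rewards (Example \ref{E:usc}). In particular, some regularity must be added to the measurability required of the rewards in the standing assumptions of \cite{DKP}.

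The aim announced in \cite{BCP} was to characterize the value by a Hamilton--Jacobi--Bellman (HJB) equation, and Theorem \ref{T:HJB} does so. As in \cite{CTQ,BCEQTZ}, which build on \cite{CGKPR}, supersolutions are tested against smooth functions of the joint law. The uniqueness theorem of \cite{BCEQTZ} requires $C^{1,2}$ volatilities of the form $\sigma(t,x,a)$ and $\sigma^0(t,x)$, sublinear growth, and $\Wc_1$-Lipschitz data. A smooth law-dependent $\sigma^0$ is treated in dimension one in \cite{BEHZ}. Controlled common noise is covered in \cite{ZTZ}, with a different notion of solution on a space of processes. We allow $b,\sigma,\sigma^0$ to be arbitrary continuous functions, Lipschitz in $(x,\gamma)$. Testing on joint laws is necessary for comparison of semicontinuous solutions (Example \ref{E:visc}). We do not settle whether it can be avoided for continuous ones.

That proof combines duality with smooth supersolutions \cite{FV}, Krylov's shaking and mollification \cite{K00}, and the lifting of particle value functions \cite{CGKPR}. Its new ingredient is a resampling argument that compares particle and mean-field controls when the volatilities are controlled. It is related to the recoupled shadow flows that Munoz \cite{Mu} uses for constant nondegenerate noise.

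Section \ref{S:form} formulates the problem and Section \ref{S:DPP} proves the DPP. Section \ref{S:rand} introduces the randomized problem. Section \ref{S:FK} proves the Feynman--Kac formula and the randomized DPP, and Section \ref{S:HJB} treats the HJB equation. The appendices contain the particle approximation and the counterexamples.

\section{Formulation of the control problem}\label{S:form}

\subsection{Notations}

The state space $H$ is a separable Hilbert space, $A$ is a Polish space with a bounded complete metric $\rho$, and $S=H\times A$. We write $\Pc(\cdot)$ for the probability measures and $(\Pc_p(\cdot),\Wc_p)$ for the Wasserstein spaces. If $\gamma\in\Pc(S)$, then $\gamma^1$ is its first marginal and $\|\gamma\|_p^p=\|\gamma^1\|_p^p=\int|x|^pd\gamma$. The Brownian motions are finite-dimensional and defined on $\R_+$, and either may be absent. We put $\Sigma=(b,\sigma,\sigma^0)$ and abbreviate the right side of \eqref{state} to $\Sigma\,d(s,B,W)$. Constants $C$ may change from line to line.

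\subsection{Admissible controls}

The coefficient $\Sigma$ is a Borel map on $[0,T]\times S\times\Pc(S)$. The rewards $F$, $G$ are Borel with values in $[-\infty,\infty]$. We also fix a Borel function $\Lambda:\Pc(S)\to[0,\infty]$, possibly zero, which serves to restrict the laws that may occur.

\begin{Definition}\label{D:adm}
A \emph{basis} consists of independent $\zeta,B,W$, where the \emph{seed} $\zeta$ is a random variable in a Polish space. An \emph{admissible pair} from $(t,\pi)$ is a pair $(X,\alpha)$ on some basis, predictable for the augmented filtration generated by $\zeta$ and the increments of $(B,W)$ after $t$, such that $X$ is continuous,
\begin{equation}\label{integ}
\int_t^T\big(|b|+|\sigma|^2+|\sigma^0|^2+\Lambda(\gamma_s)\big)\,ds<\infty\quad\text{a.s.},
\end{equation}
and \eqref{state} holds. In \eqref{value} the supremum is over these pairs, with $\sup\emptyset=-\infty$.
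\end{Definition}

We always write $(X,\alpha)$ as a Borel non-anticipative function of $(\zeta,B,W)$, and obtain $\gamma_s$ by integrating out $(\zeta,B)$. The basis is immaterial. Indeed, let $\xi\sim\pi$ and let $\vt$ be an independent uniform variable. By the transfer theorem \cite[Theorem 6.10]{Ka}, every admissible pair has a copy with seed $(\xi,\vt)$ and $X_t=\xi$.

The following standard device allows us to condition and to paste solutions.

\begin{Lemma}\label{L:law}
There are functionals $D_m\in[0,1]$ of $t$ and the paths of $(X,\alpha,\gamma,B,W)$, jointly measurable in any parameter, with the following property. Suppose that $(B,W)$ is a Brownian motion in a filtration for which $(X,\alpha,\gamma)$ is progressive, that $X$ is continuous, and that $t$ is a stopping time. Then \eqref{integ} and the equation in \eqref{state} hold on $[t,T]$ if and only if $D_m\to0$ in probability, and if and only if a subsequence does.
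\end{Lemma}

\begin{proof}
Put $D_m=1$ on paths where \eqref{integ} fails. Otherwise, on each interval $(t+j/m,t+(j+1)/m]$, replace the volatilities by their averages over the preceding interval, and by $0$ if $j=0$. The stochastic integrals become finite sums. Let $D_m$ be the minimum of $1$ and the supremum, over rational times, of the difference between the two sides of the integrated equation. The averaged integrands converge in $L^2(ds)$ path by path. So, if \eqref{integ} holds, their integrals converge uniformly in probability.
\end{proof}

Thus the validity of the equation depends only on a joint law. It is preserved under mixtures, and under any conditioning that preserves the Brownian property. For the latter, use an almost surely convergent subsequence of $(D_m)$.

\subsection{The Lipschitz case}

From Section \ref{S:rand} on we take $\Lambda(\gamma)=\|\gamma\|_2^2$ and $\pi\in\Pc_p(H)$, for a fixed $p\ge2$, and we assume the following.

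\medskip\noindent\textbf{(A1)}
\begin{itemize}
\item[(i)] For every $s$, $\Sigma(s,\cdot)$ is continuous on $S\times\Pc_2(S)$, and $|\Sigma(s,x,a,\gamma)|\le L(1+|x|+\|\gamma\|_2)$. If $\gamma,\gamma'$ are the laws of $(\xi,a_0)$ and $(\xi',a_0)$, then
\[|\Sigma(s,x,a,\gamma)-\Sigma(s,x',a,\gamma')|\le L\big(|x-x'|+\|\xi-\xi'\|_{L^2}\big).\]
\item[(ii)] $F(s,\cdot)$ and $G$ are lower semicontinuous for $\Wc_p$, and $F(s,\gamma)^2+G(\gamma^1)^2\le L(1+\|\gamma\|_p^p)$.
\end{itemize}

In the next lemma the common noise may include, besides $W$, the Poisson measure of Section \ref{S:rand}. We put $X_s=\xi$ for $s\le t$.

\begin{Lemma}\label{L:stab}
Under {\bf(A1)}, every control and every initial value $\xi\in L^p$ give a unique solution, whose law is determined by that of the inputs. It satisfies
\[\E\sup_{s\le t+h}|X_s-\xi|^p\le Ch^{p/2}(1+\E|\xi|^p).\]
If $t_m\to t$, $\xi_m\to\xi$ in $L^p$ and $\alpha^m\to\alpha$ in $ds\otimes d\P$-measure, then $\E\sup_s|X^m_s-X_s|^p\to0$. In particular, $J$ is lower semicontinuous in the control.
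\end{Lemma}

\begin{proof}
The first assertions follow from Picard iteration and the Burkholder--Davis--Gundy and Gronwall inequalities. For uniqueness within Definition \ref{D:adm}, first stop when $\int\|\gamma_s\|_2^2ds$ reaches a given level; this is a stopping time of the common noise. The same inequalities bound $\E\sup|X^m-X|^p$ by a constant times
\[\E|\xi_m-\xi|^p+\E\int_0^T\big|1_{s\ge t_m}\Sigma(s,X_s,\alpha^m_s,\tilde\gamma^m_s)-1_{s\ge t}\Sigma(s,X_s,\alpha_s,\gamma_s)\big|^pds,\]
where $\tilde\gamma^m_s$ is the conditional law of $(X_s,\alpha^m_s)$. This tends to zero by dominated convergence. The last assertion follows from Fatou's lemma, since the rewards are bounded in $L^2$.
\end{proof}

\begin{Remark}\label{R:seed}
Under {\bf(A1)}, if $B$ is present, $V$ is unchanged when controls must be adapted to $(X_t,B,W)$. Indeed, the controls that are constant on $[t,t+\delta]$ and ignore the increments of $B$ there become dense as $\delta\to0$. Replace those increments by a Brownian path from which $\vt$ can be read. The control then needs no seed, and the state moves by $O(\sqrt\delta)$ in $L^p$.
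\end{Remark}

The \emph{frozen system} from $(t,\gamma)$ is the solution with $(X_t,a_0)\sim\gamma$ and $\alpha\equiv a_0$. Denote its conditional law by $\bar\gamma_s$.

\begin{Lemma}\label{L:verif}
Assume {\bf(A1)}. Let $u$ be Borel, with $u(t,\pi)^2\le C(1+\|\pi\|_p^p)$ and $u(T,\cdot)\ge G$. Suppose that
\begin{equation}\label{frozen}
u(t,\gamma^1)\ge\E\Big[\int_t^sF(r,\bar\gamma_r)\,dr+u(s,\bar\gamma^1_s)\Big]\qquad\text{for all }t\le s,\ \gamma\in\Pc_p(S).
\end{equation}
Then $u\ge V$.
\end{Lemma}

\begin{proof}
Take a control that is constant between deterministic times $t_k$. Given $W$ up to $t_k$, the pair is a frozen system on $[t_k,t_{k+1}]$. Iterating \eqref{frozen} gives $u(t,\pi)\ge J$. Such step controls are dense \cite[Lemma 3.2.6]{K80}, and $J$ is lower semicontinuous.
\end{proof}

\section{Dynamic programming principle for Borel data}\label{S:DPP}

In this section our only assumption is that the gain makes sense.

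\medskip\noindent\textbf{(A0)} For every admissible pair, at least one of the two numbers $\E[\int_t^TF^\pm(s,\gamma_s)ds+G^\pm(\pi_T)]$ is finite.

\medskip\noindent In all other expressions we use the convention $\infty-\infty=-\infty$.

\begin{Theorem}\label{T:DPP}
Under {\bf(A0)}, $V$ is upper semianalytic. For every admissible pair from $(t,\pi)$ and every $[t,T]$-valued stopping time $\tau$ of the increments of $W$ after $t$,
\begin{equation}\label{sandwich}
J(X,\alpha)\le\E\Big[\int_t^\tau F(s,\gamma_s)\,ds+V(\tau,\pi_\tau)\Big]\le V(t,\pi).
\end{equation}
Hence $V(t,\pi)$ is the supremum of the middle term, even if $\tau$ depends on the pair.
\end{Theorem}

\begin{proof}
\textbf{Step I.} \emph{Measurability.} Consider the canonical basis $(\vt,B,W)$, with $\vt$ uniform. Let $\mathfrak C$ be the set of classes of predictable pairs $c=(X^c_r,\alpha^c_r)_{r\le T}$ with $X^c$ continuous. It is a Polish space for the distance
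\[\E\Big[1\wedge\sup_r|X^c_r-X^{c'}_r|+\int_0^T\rho(\alpha^c_r,\alpha^{c'}_r)\,dr\Big].\]
Choose a dense sequence, with representatives that are predictable for the non-augmented filtration. For each $c$, take the first term of the sequence within $2^{-k}$ of $c$, and let $k\to\infty$. The pointwise limit, set to a fixed value where it does not exist, represents $c$. It is jointly Borel in $c$ and predictable in $(r,\omega)$.

By Fubini's theorem, the conditional laws $\gamma^c_r$ are jointly Borel as well. Let $\mathfrak A$ be the set of $(t,\pi,c)$ such that $(X^c_{s-t},\alpha^c_{s-t})_{s\in[t,T]}$ is admissible from $(t,\pi)$ for the correspondingly shifted noises. This means that $X^c_0\sim\pi$ and $\E D_m\to0$. So $\mathfrak A$ is Borel, and the gain $J(t,c)$ is Borel on it.

Every seed has the law of a function of $\vt$. Therefore $V(t,\pi)$ is the supremum of $J(t,\cdot)$ over the section of $\mathfrak A$. By \cite[Propositions 7.47 and 7.50]{BS}, $V$ is upper semianalytic. Moreover, on $\{V>-\infty\}$ there are universally measurable selections $c_k(t,\pi)$ from $\mathfrak A$ with $J(t,c_k)\ge(V(t,\pi)\wedge k)-1/k$.

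\smallskip\noindent\textbf{Step II.} \emph{Conditioning.} Let $B',W'$ be the increments after $\tau$, and put $R=\int_t^\tau F(s,\gamma_s)ds$. Condition on $\tau$ and on $W$ up to $\tau$. Then $\tau$ is constant, and $(\zeta,B_{\cdot\wedge\tau}),B',W'$ form a basis. On this basis $X_\tau\sim\pi_\tau$, and $\gamma_s$ is the conditional law of $(X_s,\alpha_s)$ given $W'$.

By Lemma \ref{L:law}, the restriction of the pair to $[\tau,T]$ is almost surely admissible from $(\tau,\pi_\tau)$. Its gain is therefore at most $V(\tau,\pi_\tau)$. If $J(X,\alpha)>-\infty$, the negative parts of the rewards are integrable by {\bf(A0)}. The first inequality in \eqref{sandwich} then follows by integration.

\smallskip\noindent\textbf{Step III.} \emph{Pasting.} We may assume that the middle term of \eqref{sandwich} exceeds $-\infty$. Fix $m$, and let $c=c_k(\tau,\pi_\tau)$, where $k$ is the least integer such that
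\[R+J(\tau,c_k(\tau,\pi_\tau))\ge\big((R+V(\tau,\pi_\tau))\wedge m\big)-1/m .\]
Up to a null set, $c$ is a Borel function of $\tau$ and of $W$ up to $\tau$.

By measurable disintegration \cite[Proposition 7.27]{BS} and \cite[Lemma 3.22]{Ka}, there is a Borel map $\chi:\mathfrak C\times H\times[0,1]\to[0,1]$ with the following property. If $\xi$ has the law of $X^c_0$ and $\vt$ is an independent uniform variable, then $\chi(c,\xi,\vt)$ is uniform and $X^c_0(\chi(c,\xi,\vt))=\xi$. Add an independent uniform $\vt$ to the seed, and put $\vt'=\chi(c,X_\tau,\vt)$. Given the whole of $W$, the variable $\vt'$ is uniform and $B'$ is an independent Brownian motion.

Define a new pair as $(X_s,\alpha_s)$ for $s\le\tau$, and as $(X^c_{s-\tau},\alpha^c_{s-\tau})(\vt',B',W')$ for $s>\tau$. It is predictable by Step I, and its state is continuous. Its conditional law given $W$ is $\gamma_s$ before $\tau$ and $\gamma^c_{s-\tau}(W')$ afterwards. The equation holds up to $\tau$. It also holds after $\tau$, by Lemma \ref{L:law}, because $(\vt',B',W')$ is independent of $(\tau,c)$. So the new pair is admissible, and {\bf(A0)} permits the use of Fubini's theorem:
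\[V(t,\pi)\ge\E[R+J(\tau,c)]\ge\E\big[(R+V(\tau,\pi_\tau))\wedge m\big]-1/m .\]
Let $m\to\infty$.
\end{proof}

\begin{Remark}
The theorem covers data that depend on the stopped path $X_{s\wedge\cdot}$ and on its law. It suffices to adjoin this path to the state, as an element of $L^2([0,T];H)$ with dynamics $d(X_{s\wedge\cdot})=1_{[s,T]}\,dX_s$.
\end{Remark}

\section{The randomized control problem}\label{S:rand}

Assume {\bf(A1)}, and let $E=H\times(0,1)\times A$. A mark $e=(y,r,a)$ is an instruction to the whole population. A particle at $x$ adopts the action $a$ with probability $q_e(x)=(r-|x-y|)^+$, and otherwise keeps its action. The joint law $\gamma$ then becomes $\Gamma_e\gamma$, where
\[\int\varphi\,d\Gamma_e\gamma=\int\big[q_e(x)\varphi(x,a)+(1-q_e(x))\varphi(x,a')\big]\gamma(dx,da').\]
The map $(e,\gamma)\mapsto\Gamma_e\gamma$ is continuous on $E\times\Pc_p(S)$.

\begin{Lemma}\label{L:dense}
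If $\gamma,\gamma'\in\Pc_p(S)$ have the same first marginal, then $\gamma'$ is a $\Wc_p$-limit of measures of the form $\Gamma_{e_k}\cdots\Gamma_{e_1}\gamma$.
\end{Lemma}

\begin{proof}
Write $\gamma'=\pi(dx)\kappa(x,da)$ and fix $\eps\in(0,1)$. By separability and inner regularity, there are finitely many disjoint compact sets $K_i$ of total $\pi$-mass at least $1-\eps$, an integer $l$, and lists $a_{i,1},\dots,a_{i,l}$, with the following property. For $x\in K_i$, the empirical measure of the $i$th list is within $\eps$ of $\kappa(x,\cdot)$ in $\Wc_p$.

Take $r<\eps/l$ smaller than the mutual distances of the $K_i$. Cover each $K_i$ by finitely many open balls of radius $r$ centred in $K_i$. For each ball in turn, with centre $y\in K_i$, apply the marks $(y,r,a_{i,1}),\dots,(y,r,a_{i,l})$, and repeat this cycle $j$ times.

A point $x\in K_i$ is affected only by the balls of $K_i$. Let $q\in(0,r]$ be its switching probability for the last ball containing it. As $j\to\infty$, the law of its action converges to the measure giving $a_{i,k}$ a weight proportional to $(1-q)^{l-k}$. Each weight is at least $(1-\eps)/l$. Since $\rho$ is bounded and positions do not move, the claim follows by dominated convergence.
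\end{proof}

Fix any finite measure $\lambda$ on $E$ with full support. Let $\mu=\sum_k\delta_{(T_k,e_k)}$ be a Poisson measure on $\R_+\times E$ with intensity $ds\,\lambda(de)$. Take $(\xi,a_0)\sim\gamma$ and uniform variables $\vt_1,\vt_2,\dots$. All these objects and $B,W$ are independent. The common noise is now $(W,\mu)$, with augmented filtration $\F^0=(\Fc^0_s)$.

The \emph{randomized system} from $(t,\gamma)$ is the pair $(X,I)$ defined as follows. It starts from $(\xi,a_0)$ at time $t$. At a time $T_k>t$, the action $I$ jumps to the action of $e_k$ if $\vt_k<q_{e_k}(X_{T_k})$; otherwise it stays constant. The state solves \eqref{state} with $\alpha=I$, where $\gamma_s$ is the law of $(X_s,I_s)$ given $(W,\mu)$. Lemma \ref{L:stab} constructs the system uniquely, one jump at a time. Thus $\gamma_s$ follows the frozen dynamics between jumps, and $\gamma_{T_k}=\Gamma_{e_k}\gamma_{T_k-}$.

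Let $\Vc$ be the set of $\F^0$-predictable fields $\nu_s(e)$ that are bounded and bounded away from zero. We take them to be Borel non-anticipative functions of $(W,\mu)$. Let $\kappa^\nu$ be the Dol\'eans exponential of $\int\!\!\int(\nu-1)(\mu-\lambda\,ds)$, which is square integrable, and put $d\P^\nu=\kappa^\nu_T\,d\P$. Under $\P^\nu$ the compensator of $\mu$ is $\nu\lambda\,ds$, and $(B,W)$ is still a Brownian motion. Moreover $(\xi,a_0,(\vt_k),B)$ keeps its law and remains independent of $(W,\mu)$. So $\gamma_s$ is unchanged, and the moment bound of Lemma \ref{L:stab} holds uniformly in $\nu$. Define
\[\Phi_s=\int_s^TF(r,\gamma_r)\,dr+G(\pi_T),\qquad \VR(t,\gamma)=\sup_{\nu\in\Vc}\E^\nu[\Phi_t].\]
Then
\begin{equation}\label{growth}
\VR(t,\gamma)^2\le C(1+\|\gamma\|_p^p).
\end{equation}

\begin{Lemma}\label{L:lsc}
$\VR$ is lower semicontinuous on $[0,T]\times\Pc_p(S)$.
\end{Lemma}

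\begin{proof}
Let $(t_m,\gamma_m)\to(t,\gamma)$. Realize the initial pairs so that they converge almost surely and in $L^p$, and use the same noises for all the systems. Suppose that the controls obtained by ignoring the marks after $T_k$ converge uniformly in probability. By Lemma \ref{L:stab} the corresponding states converge, and so do the positions at time $T_{k+1}$. Now $T_{k+1}\ne t$ almost surely, and $\vt_{k+1}$ is independent and atomless. Hence the decisions at $T_{k+1}$ agree with probability tending to one.

By induction $I^m\to I$ uniformly in probability. Therefore $\sup_s\Wc_p(\gamma^m_s,\gamma_s)\to0$ in probability. For fixed $\nu$, the rewards multiplied by $\kappa_T^\nu$ are uniformly integrable. Fatou's lemma shows that $\E^\nu[\Phi_t]$ is lower semicontinuous, and so is the supremum over $\nu$.
\end{proof}

\begin{Lemma}[Flow property]\label{L:flow}
Let $\tau$ be a $[t,T]$-valued $\F^0$-stopping time. Given $\Fc^0_\tau$, the system after $\tau$ is a randomized system from $(\tau,\gamma_\tau)$. In particular $(\gamma_s)$ is a strong Markov process. Moreover,
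\begin{equation}\label{esssup}
\esssup_{\nu\in\Vc}\E^\nu[\Phi_\tau\mid\Fc^0_\tau]=\VR(\tau,\gamma_\tau)\quad\text{a.s.}
\end{equation}
\end{Lemma}

\begin{proof}
Given $\Fc^0_\tau$, the pair $(X_\tau,I_\tau)$ has law $\gamma_\tau$. It is independent of the unused $\vt_k$ and of the increments of $(B,W,\mu)$ after $\tau$, and these have their usual law. The first assertion follows from Lemma \ref{L:law} and uniqueness.

Once the past is fixed, $\nu$ is an intensity depending only on the increments after $\tau$. By Bayes' formula this gives the inequality $\le$ in \eqref{esssup}. Taking $\tau=t$, it also shows that $\VR(t,\gamma)$ can be computed with intensities that depend only on the increments after $t$.

For the converse, choose a countable set $\Vc_0\subset\Vc$ whose densities $\kappa^\nu_T$ are $L^2$-dense among all the densities. Let $\nu^\tau$ be equal to $1$ up to $\tau$, and afterwards to $\nu$ evaluated on the noise restarted at $\tau$. Since $\Phi_t\in L^2$, we have $\VR(t,\gamma)=\sup_{\nu\in\Vc_0}\E^{\nu^t}[\Phi_t]$ for \emph{every} $(t,\gamma)$. By the first assertion, $\sup_{\nu\in\Vc_0}\E^{\nu^\tau}[\Phi_\tau\mid\Fc^0_\tau]=\VR(\tau,\gamma_\tau)$ almost surely.
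\end{proof}

\section{Feynman--Kac representation and randomized dynamic programming principle}\label{S:FK}

On the filtration $\F^0$, consider the BSDE with constrained jumps
\begin{equation}\label{BSDE}
Y_s=\Phi_s+K_T-K_s-\int_s^TZ_r\,dW_r-\int_s^T\!\!\int_EU_r(e)\,\mu(dr\,de),\qquad U\le0,\quad s\in[t,T].
\end{equation}
Here $Y$ is c\`adl\`ag and adapted, $Z,U,K$ are predictable, and $K$ is c\`adl\`ag and nondecreasing with $K_t=0$. We require $\sup_sY_s^2+\int|Z|^2dr+\int\!\!\int U^2d\lambda\,dr+K_T^2$ to be integrable. A solution is \emph{minimal} if its first component lies below that of every other solution.

\begin{Theorem}\label{T:main}
Assume {\bf(A1)}. Let $\gamma\in\Pc_p(S)$ and $\pi=\gamma^1$. Then $\VR(t,\gamma)=V(t,\pi)$, and \eqref{BSDE} has a unique minimal solution. For every $[t,T]$-valued $\F^0$-stopping time $\tau$, we have $Y_\tau=V(\tau,\pi_\tau)$ almost surely, and
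\begin{equation}\label{RDPP}
V(t,\pi)=\sup_{\nu\in\Vc}\E^\nu\Big[\int_t^\tau F(s,\gamma_s)\,ds+V(\tau,\pi_\tau)\Big].
\end{equation}
Furthermore, $V$ is lower semicontinuous and satisfies \eqref{frozen}.
\end{Theorem}

\begin{proof}
Steps I and II prove the statements about $Y$ and \eqref{RDPP} with $\VR$ in place of $V$, using the penalization of \cite{KP}. Steps III and IV identify $\VR$ with $V$.

\smallskip\noindent\textbf{Step I.} \emph{Penalization.} In \eqref{BSDE}, drop the constraint and replace $dK_r$ by $m\int_EU_r^+d\lambda\,dr$. This Lipschitz BSDE has a unique solution $(Y^m,Z^m,U^m)$ \cite[Lemma 2.4]{TL}. Since $\kappa^\nu_T\in L^2$, the compensated stochastic integrals are $\P^\nu$-martingales. Thus
\[Y^m_\tau=\E^\nu\Big[\Phi_\tau+\int_\tau^T\!\!\int_E\big(m(U^m)^+-\nu U^m\big)\,d\lambda\,dr\Bigm|\Fc^0_\tau\Big].\]
The last integrand is nonnegative if $\nu\le m$. For $\nu=m1_{U^m>0}+\eps1_{U^m\le0}$ it equals $\eps(U^m)^-$, and the densities stay bounded in $L^2$ as $\eps\to0$. Hence $Y^m_\tau=\esssup_{\nu\le m}\E^\nu[\Phi_\tau\mid\Fc^0_\tau]$. By \eqref{esssup}, $Y^m$ increases to a process $Y$ with $Y_\tau=\VR(\tau,\gamma_\tau)$.

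For $m\ge\sup\nu$, the process $Y^m+\int_t^\cdot F$ is a c\`adl\`ag $\P^\nu$-supermartingale. An increasing limit of c\`adl\`ag supermartingales is c\`adl\`ag \cite[Theorem VI.18]{DM}. So $\tilde Y=Y+\int_t^\cdot F$ is a c\`adl\`ag supermartingale under every $\P^\nu$. By \eqref{growth}, $\sup_s|\tilde Y_s|\in L^2$. Optional sampling gives $\VR(t,\gamma)\ge\E^\nu[\tilde Y_\tau]\ge\E^\nu[\Phi_t]$. Taking the supremum over $\nu$ yields
\begin{equation}\label{RDPP0}
\VR(t,\gamma)=\sup_{\nu\in\Vc}\E^\nu\Big[\int_t^\tau F(s,\gamma_s)\,ds+\VR(\tau,\gamma_\tau)\Big].
\end{equation}

\noindent\textbf{Step II.} \emph{The minimal solution.} The Doob--Meyer and martingale representation theorems give square-integrable terms such that
\[d\tilde Y=Z\,dW+\int_EU\,(\mu-\lambda\,ds)-d\tilde K,\]
with $\tilde K$ predictable and nondecreasing. The supermartingale property under $\P^\nu$ says that $\tilde K-\int\!\!\int(\nu-1)U\,d\lambda\,dr$ is nondecreasing. Taking $\nu=1+m1_{U>0}$ and $m\to\infty$ gives $U\le0$. Taking $\nu\equiv\eps\to0$ shows that $K=\tilde K+\int\!\!\int U\,d\lambda\,dr$ is nondecreasing. So $(Y,Z,U,K)$ solves \eqref{BSDE}.

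Any solution $Y'$ satisfies $Y'_s\ge\E^\nu[\Phi_s\mid\Fc^0_s]$ for all $\nu$, so $Y$ is minimal. The other components are determined by the uniqueness of the decomposition.

\smallskip\noindent\textbf{Step III.} \emph{The inequality $\VR\le V$.} Let $\nu\le m$ depend only on the increments after $t$. Take an independent Poisson measure $\mathcal N$ on $(t,T]\times E\times[0,m]$ with intensity $ds\,\lambda(de)\,dz$. Build $\mu'$ by accepting successively those points $(s,e,z)$ for which $z\le\nu_s(W,\mu';e)$. This is the usual thinning, and $(W,\mu')$ has the law that $(W,\mu)$ has under $\P^\nu$.

By Lemma \ref{L:law}, the system driven by $\mu'$ is a copy of the randomized system under $\P^\nu$. Given $\mathcal N$, the measure $\mu'$ is a non-anticipative function of $W$. So, given $\mathcal N$, this copy is an admissible pair with seed $(\xi,a_0,(\vt_k))$. Hence $\E^\nu[\Phi_t]\le V(t,\pi)$.

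\smallskip\noindent\textbf{Step IV.} \emph{The inequality $\VR\ge V$.} Let $t<T$ and $e\in E$, and let $O_m$ be the ball of radius $1/m$ about $e$. Apply \eqref{RDPP0} with $\nu=1+m1_{O_m}/\lambda(O_m)$, taking for $\tau$ the minimum of $T$ and the first jump time after $t$. As $m\to\infty$, the time $\tau$ tends to $t$ and the mark tends to $e$ in probability. By Lemma \ref{L:stab}, $\gamma_{\tau-}\to\gamma$, and so $\gamma_\tau\to\Gamma_e\gamma$. Lemma \ref{L:lsc} and the $L^2$ bound from \eqref{growth} give
\[\VR(t,\gamma)\ge\VR(t,\Gamma_e\gamma).\]
Iterate this and use Lemmas \ref{L:dense} and \ref{L:lsc}. We obtain $\VR(t,\gamma)\ge\VR(t,\gamma')$ whenever the first marginals agree. By symmetry, $\VR(t,\gamma)=u(t,\gamma^1)$ for a lower semicontinuous function $u$, with $u(T,\cdot)=G$.

Now take $\nu\equiv\eps$ and $\tau=s$ in \eqref{RDPP0}. As $\eps\to0$, with probability tending to one no jump occurs. The integrands are bounded in $L^2$, so $u$ satisfies \eqref{frozen}. By Lemma \ref{L:verif}, $u\ge V$.
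\end{proof}

\begin{Remark}[The decoupled problem of \cite{BCP}]\label{R:BCP}
That problem is a special case. Take $H=\R^n\times L^2([0,1];\R^n)$, with no $W$. For $\gamma\in\Pc_2(S)$, let $\bar\pi$ be the law of $\eta(u)$ under $\gamma(dx,d\eta,da)\,du$. It depends in a $1$-Lipschitz way on $\gamma^1$. Use the drift $\big(b(s,x,\bar\pi,a),b(s,\eta(\cdot),\bar\pi,a)\big)$, the analogous volatility, and the rewards $\int f(s,x,\bar\pi,a)\,d\gamma$ and $\int g(x,\bar\pi)\,d\gamma$.

Since there is no common noise, $\|\bar\pi\|_2$ is bounded over all controls from a given initial point. We may therefore cut off the rewards for large $\|\bar\pi\|_2$. Assumption (A1) of \cite{BCP} then implies ours for large $p$. By Remark \ref{R:seed}, their $V(t,x,\pi)$ equals $V(t,\delta_{(x,\eta)})$ for any $\eta$ with law $\pi$. So \eqref{RDPP} holds for it, without their Assumption (A2). The continuation value must be evaluated at the law $\pi_\tau$ of the lifted state, instead of being averaged over realized positions.
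\end{Remark}

\section{The Hamilton--Jacobi--Bellman equation}\label{S:HJB}

We now strengthen {\bf(A1)}, with $p=2$, as follows.

\medskip\noindent\textbf{(A2)} $H=\R^n$, and $A$ is a compact subset of $\R^{n'}$. The map $\Sigma$ is continuous on $[0,T]\times S\times\Pc_2(S)$, and Lipschitz in $(x,\gamma)$ uniformly in $(s,a)$. The rewards $F,G$ are bounded and continuous for $\Wc_2$.

\medskip
A \emph{test function} is a polynomial $\phi(t,\gamma)=\int\psi(t,\bz)\,\gamma^{\otimes N}(d\bz)$, where $\bz=(x^i,a^i)_{i\le N}$. We require that $\psi\in C^{1,2}$ have a bounded Hessian in $\bz$, and that $\partial_t\psi$ have at most quadratic growth. If $\psi$ depends only on the positions, we call $\phi$ \emph{action-free} and write $\phi(t,\pi)$. With $(b_i,\sigma_i,\sigma^0_i)=\Sigma(t,x^i,a^i,\gamma)$, put
\[\Lc\phi(t,\gamma)=\int\Big\{\partial_t\psi+\sum_i\Big[b_i\cdot D_{x^i}\psi+\tfrac12\sigma_i\sigma_i^{\top}:D^2_{x^ix^i}\psi\Big]+\tfrac12\sum_{i,j}\sigma^0_i(\sigma_j^0)^{\top}:D^2_{x^ix^j}\psi\Big\}\,d\gamma^{\otimes N}.\]
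This is the usual generator, written with Lions derivatives in \cite{BCEQTZ}. It is continuous and has quadratic growth. Apply It\^o's formula to $N$ copies sharing the same $W$. It shows that $\phi(s,\gamma_s)-\int_t^s\Lc\phi(r,\gamma_r)dr$ is a martingale along frozen systems, and along all admissible pairs if $\phi$ is action-free. The HJB equation is
\begin{equation}\label{HJB}
\sup_{\gamma:\ \gamma^1=\pi}(\Lc u+F)(t,\gamma)=0,\qquad u(T,\cdot)=G.
\end{equation}

\begin{Definition}
Let $u$ be a bounded function on $[0,T]\times\Pc_2(\R^n)$.
\begin{itemize}
\item[(i)] It is a \emph{subsolution} if it is upper semicontinuous, $u(T,\cdot)\le G$, and the following holds. Whenever $\phi$ is action-free and $u-\phi$ has a global maximum at $(t,\pi)$ with $t<T$, we have $\sup_{\gamma^1=\pi}(\Lc\phi+F)(t,\gamma)\ge0$.
\item[(ii)] It is a \emph{supersolution} if it is lower semicontinuous, $u(T,\cdot)\ge G$, and the following holds. Whenever $u(t,\gamma^1)-\phi(t,\gamma)$ attains its minimum over $[0,s]\times\Pc_2(S)$ at $(t,\gamma)$ with $t<s\le T$, we have $(\Lc\phi+F)(t,\gamma)\le0$.
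\end{itemize}
\end{Definition}

Up to the class of test functions, this is the definition of \cite{BCEQTZ}.

\begin{Theorem}\label{T:HJB}
Under {\bf(A2)}, $V$ is continuous and is both a subsolution and a supersolution of \eqref{HJB}. Every subsolution lies below $V$, and every supersolution lies above $V$.
\end{Theorem}

\subsection{A variational lemma}

For $R\ge0$, put $w=1+|x|^2$, $\theta_R=w^2/(R^2+w)$ and $\Theta_R(\pi)=\int\theta_R\,d\pi$. Then $\theta_R\le\theta_0=w$, and $\theta_R\downarrow0$ as $R\to\infty$. Also $\theta_R\ge w/2$ for $|x|\ge R$. So a set of measures on which $\inf_R\sup_\pi\Theta_R(\pi)=0$ is relatively compact in $\Pc_2$.

Direct computation gives $|D\theta_R|\le C\theta_R/\sqrt w$ and $|D^2\theta_R|\le C\theta_R/w$. Since $w$ and $\theta_R/w$ both increase with $|x|$, Chebyshev's association inequality gives $\int w\,d\pi\int(\theta_R/w)\,d\pi\le\Theta_R(\pi)$. By the linear growth of $\Sigma$, it follows that
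\begin{equation}\label{lyap}
|\Lc\Theta_R|\le C_0\Theta_R,\qquad\text{with $C_0\ge1$ independent of $R$.}
\end{equation}
We write $\ell(t)=e^{(C_0+1)(T-t)}$, so that $\Lc(\ell\Theta_R)\le-\Theta_R$.

\begin{Lemma}\label{L:var}
Let $h$ be real-valued, upper semicontinuous and bounded above on $[0,s]\times\Pc_2(\R^n)$, or on $[0,s]\times\Pc_2(S)$. Suppose that $h(s,\cdot)\le0$ and $\sup h>0$. Then there is an action-free test function $\chi$, with $\Lc\chi<0$, such that $h-\chi$ attains its maximum at a time $t<s$.
\end{Lemma}

\begin{proof}
Let $\eta>0$, $\delta=\eta/(2C_0)$ and $h_0=h-\eta\ell\Theta_0$. Given $h_{j-1}$ with supremum $M_{j-1}$, choose $z_j$ with $h_{j-1}(z_j)>M_{j-1}-4^{-j}$. Then choose $R_j$ so large that $h_j=h_{j-1}-\delta2^{-j}\Theta_{R_j}$ still exceeds $M_{j-1}-4^{-j}$ at $z_j$. The numbers $M_j$ decrease to a limit $M$, and $M_{j-1}-M\le2\cdot4^{-j}$. For $k\ge j$ we have $h_j(z_k)\ge h_k(z_k)>M-4^{-k}$. Hence
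\[\delta2^{-j}\Theta_{R_j}(z_k)=h_{j-1}(z_k)-h_j(z_k)\le3\cdot4^{-j}.\]
So $(z_k)$ has a limit point $z$, and $h_j(z)\ge M$ for every $j$.

Thus $z$ maximizes $h-\chi$, where $\chi=\eta\ell\Theta_0+\delta\sum_j2^{-j}\Theta_{R_j}$. By \eqref{lyap}, $\Lc\chi\le-\eta\Theta_0/2$. Since $0\le\chi\le C\eta\Theta_0$, the maximum is positive for small $\eta$. It is then not attained at time $s$.
\end{proof}

\subsection{Smooth supersolutions}

\begin{Proposition}\label{P:dual}
Assume {\bf(A2)}. For every $(t_0,\pi_0)$ and $\eps>0$ there is an action-free test function $\phi$, bounded below, such that
\[\Lc\phi+F\le0,\qquad\phi(T,\cdot)\ge G,\qquad\phi(t_0,\pi_0)\le V(t_0,\pi_0)+\eps .\]
\end{Proposition}

\begin{proof}
Let $N\ge M\ge1$ and $\delta=1/N$. Write $\pi^N_\bx$ and $\gamma^N_\bz$ for empirical measures. We consider $N$ particles whose controller chooses \emph{all} the arguments of the coefficients, and pays for choosing wrong ones. A control value is $u=(r,\bz,\beta)\in[0,T]\times S^N\times\Pc_2(S)$, with $z^i=(y^i,a^i)$. The dynamics are
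\[dX^i_s=\Sigma(r_s,z^i_s,\beta_s)\,d(s,B^i,W),\]
where the $B^i$ are independent. The running and terminal rewards are
\[f^u(s,\bx)=F(r,\beta)-Mc(s,\bx,u),\qquad g(\bx)=\sup_\pi\big[G(\pi)-M\Wc_2^2(\pi,\pi^N_\bx)\big],\]
where
\[c(s,\bx,u)=|s-r|+\frac1N\sum_i|x^i-y^i|^2+\Wc_2^2(\beta,\gamma^N_\bz).\]
Let $v(t,\bx)$ be the value, for $t\in[-\delta,T]$. This is an ordinary control problem with rewards bounded above. It is a special case of Section \ref{S:DPP}, with all the noises common. So $v$ is universally measurable and satisfies the DPP, and near-optimal controls can be chosen measurably in $\bx$. The choice $r=s\vee0$, $y^i=X^i$, $\beta=\gamma^N_\bz$ shows that $|v|\le C$, independently of $N$ and $M$.

Let $\varrho$ be a smooth probability density supported in $\{(s,\mathbf e):0<s<\delta,\ |\mathbf e|<\delta\}$. Then $\psi=v*\varrho$ is smooth on $[0,T]\times\R^{nN}$, with bounded derivatives. For a constant control $u$, the particles have a generator $L^u$ with constant coefficients. We may therefore convolve the DPP inequality for that control with $\varrho$. It\^o's formula then gives
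\[(\partial_t+L^u)\psi+f^u*\varrho\le0 .\]
At $(t,\bx)$, take $r=t$, $y^i=x^i$ and $\beta=\gamma$. We obtain
\[(\partial_t+L^u)\psi(t,\bx)+F(t,\gamma)\le M\Wc_2^2(\gamma,\gamma^N_\bz)+2M\delta .\]
Near the terminal time, use the constant control $r=T$, $y^i=x^i$, $\beta=\gamma^N_\bz$. For every $\pi$ it gives
\[\psi(T,\bx)\ge G(\pi)-2M\Wc_2^2(\pi,\pi^N_\bx)-CM\delta\,\Theta_0(\pi^N_\bx).\]

Project the positions onto the ball of radius $R$. On a compact set, empirical measures converge in mean uniformly over the underlying law. Hence
\[\int\Wc_2^2(\gamma,\gamma^N_\bz)\,\gamma^{\otimes N}(d\bz)\le C\Theta_R(\gamma^1)+\eps_N(R),\]
where $\eps_N(R)\to0$ as $N\to\infty$, independently of $\gamma$. Put
\[\phi_0(t,\pi)=\int\psi(t,\bx)\,\pi^{\otimes N}(d\bx),\qquad\Psi=CM\big(\Theta_R+(\delta+\eps_N(R))\Theta_0\big).\]
Integrating the two inequalities for $\psi$ gives $\Lc\phi_0+F\le\Psi$ and $\phi_0(T,\cdot)\ge G-\Psi$. Therefore $\phi=\phi_0+\ell\Psi$ has the first two required properties. We prove in Appendix \ref{A:part} that
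\begin{equation}\label{limit}
\limsup_{M\to\infty}\limsup_{N\to\infty}\phi_0(t_0,\pi_0)\le V(t_0,\pi_0).
\end{equation}
The third property follows by choosing $M$, then $R$, then $N$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:HJB}]
\textbf{Step I.} \emph{$V$ is a continuous solution.} By It\^o's formula, the functions in Proposition \ref{P:dual} dominate $V$. So $V$ is their infimum, and is upper semicontinuous. By Theorem \ref{T:main}, it is also lower semicontinuous and satisfies \eqref{frozen}. The supersolution property follows from \eqref{frozen} and It\^o's formula.

Suppose that $V-\phi$ has a maximum at $(t,\pi)$ with $t<T$. Put $h(s,\pi')=\sup_{\gamma^1=\pi'}(\Lc\phi+F)(s,\gamma)$. Theorem \ref{T:DPP} and It\^o's formula give $\sup\E\int_t^{t+\delta}h(s,\pi_s)ds\ge0$, the supremum being over admissible pairs. The function $h$ has quadratic growth, and it is upper semicontinuous because $A$ is compact. Thus, for every $\eps>0$,
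\[h(s,\pi')\le h(t,\pi)+\eps+C_\eps\big(|s-t|+\Wc_2^2(\pi',\pi)\big).\]
Since $\E\Wc_2^2(\pi_s,\pi)\le C\delta$ uniformly over the pairs, we get $h(t,\pi)\ge0$.

\smallskip\noindent\textbf{Step II.} \emph{Subsolutions.} Let $u$ be a subsolution, and let $\phi$ be as in Proposition \ref{P:dual}. If $\sup(u-\phi)>0$, Lemma \ref{L:var} gives a maximum of $u-\phi-\chi$ before $T$. There $\sup_\gamma(\Lc\phi+\Lc\chi+F)<0$, the supremum being attained by compactness. This is a contradiction. So $u\le\phi$, and hence $u\le V$.

\smallskip\noindent\textbf{Step III.} \emph{Supersolutions.} Let $u$ be a supersolution. Fix $t_0<s$, $\gamma_0\in\Pc_2(S)$, and a bounded continuous function $G'\le u(s,\cdot)$. Let $\bar J$ be the right side of \eqref{frozen} for $(t_0,\gamma_0)$, with $G'$ in place of $u(s,\cdot)$.

Consider an auxiliary problem with horizon $s$ and state $(x,\bar a)\in\R^{n+n'}$. The component $\bar a$ is constant in time, and $x$ has the original controlled dynamics. The running reward is $-F-M\int(1\wedge|a-\bar a|)$, the terminal reward is $-G'$, and the initial law is $\gamma_0$. This problem satisfies {\bf(A2)}. As $M\to\infty$, its near-optimal controls converge in measure to $\bar a$. By Lemma \ref{L:stab}, its value tends to $-\bar J$.

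Apply Proposition \ref{P:dual} to this problem, and restrict the resulting inequalities to laws under which $a=\bar a$. We obtain a test function $\phi$ on $[0,s]\times\Pc_2(S)$, bounded below, such that
\[\Lc\phi-F\le0,\qquad\phi(s,\gamma)\ge-G'(\gamma^1),\qquad\phi(t_0,\gamma_0)\le-\bar J+\eps .\]
If $\sup(-u-\phi)>0$, Lemma \ref{L:var} gives a minimum of $u+\phi+\chi$ before $s$. There the supersolution property reads $\Lc\phi+\Lc\chi-F\ge0$, a contradiction. Hence $u(t_0,\gamma_0^1)\ge\bar J-\eps$. Let $\eps\to0$ and $G'\uparrow u(s,\cdot)$. Then $u$ satisfies \eqref{frozen}, and Lemma \ref{L:verif} gives $u\ge V$.
\end{proof}

\appendix

\section{Particle approximation: proof of (\ref{limit})}\label{A:part}

Put $\eps=1/M$. We write $o(1)$ for quantities that tend to zero when $N\to\infty$ and then $M\to\infty$, uniformly in all other choices.

\smallskip\noindent\textbf{Step I.} \emph{Reductions.} Fix $(s_0,\mathbf e)$ in the support of $\varrho$. Start the particles at time $t_0-s_0$ from $\boldsymbol\xi-\mathbf e$, where $\boldsymbol\xi\sim\pi_0^{\otimes N}$. Choose a control whose gain is within $1/N$ of $\E v(t_0-s_0,\boldsymbol\xi-\mathbf e)$. It suffices to bound this gain by $V(t_0,\pi_0)+o(1)$.

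Since $|v|\le C$, we have $\E\int c\,ds\le C/M$. By linear growth,
\[\frac1N\sum_i|\Sigma(r,z^i,\beta)|^2\le C\Big(1+\frac1N|\bX|^2+c\Big).\]
Gronwall's lemma gives $\E\sup_s|\bX_s|^2\le CN$. It follows also that $\E\Wc_2^2(\pi^N_{\bX_{t_0}},\pi_0)=o(1)$.

The gain is continuous for $L^2$ convergence of controls. So we may assume that the control equals $u_k=(r_k,\bz_k,\beta_k)$ on the $k$th interval of a grid $t_k=t_0+kh$ of $[t_0,T]$, with $h\le1/N$. (If $t_0=T$, there are no intervals.) With $c_k=c(t_k,\bX_{t_k},u_k)$, the preceding bounds give
\begin{equation}\label{pen}
h\sum_k\E c_k=o(1).
\end{equation}
Let $(\Ec_s)$ be the filtration of the particle system, and put $\Ec=\Ec_T$. We write $\Delta_k$ for increments over $[t_k,t_{k+1}]$.

\smallskip\noindent\textbf{Step II.} \emph{Resampling.} Let $O$ be the open ball of radius $\eps$ about $0\in\R^n$. Let $\iota:A\to A$ be a Borel map with finite range and $|\iota(a)-a|\le\eps$. Each draw below uses fresh independent randomness.

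Draw an index $J_{-1}$ uniformly, and a point $Q_{t_0}$ uniformly in $X^{J_{-1}}_{t_0}+O$. At time $t_k$, draw $J_k$ uniformly from $\{i:Q_{t_k}-X^i_{t_k}\in O\}$, a set that contains $J_{k-1}$. Let $Q$ follow the increments of $X^{J_k}$ until $t_{k+1}$. The new index is drawn from the conditional law of the old one given $\Ec$ and $Q_{t_k}$. So, by induction,
\begin{equation}\label{unif}
\text{given $\Ec$, the pair $(J_k,\,Q_{t_k}-X^{J_k}_{t_k})$ is uniform on $\{1,\dots,N\}\times O$.}
\end{equation}
Put $\alpha_k=\iota(a^{J_k}_k)$ and
\[S_k=\{i:\ Q_{t_k}-X^i_{t_k}\in O,\ \iota(a^i_k)=\alpha_k\}.\]
Given $\Ec$, the density of $(Q_{t_k},\alpha_k)$ is the corresponding value of $|S_k|/(N|O|)$. Therefore, for all $l$ and $R$,
\begin{equation}\label{crowd}
\P(|S_k|\le l)\le\frac C{R^2}+\frac{l\,|\iota(A)|\,(R/\eps)^n}{N}.
\end{equation}

Let $\Hc_k$ be generated by $\Ec_{t_k}$, by all draws made before $J_k$, and by $\alpha_k$. Given $\Hc_k\vee\Ec$, the index $J_k$ is uniform on $S_k$. Take a measurable optimal coupling between the empirical measure of $(\Delta_kB^i)_{i\in S_k}$ and the centred Gaussian law with covariance $h\,\mathrm{Id}$. Use it to draw a vector $\Delta_kB$ given $J_k$. Complete this vector to a path $B$ on $[t_k,t_{k+1}]$ by an independent Brownian bridge.

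Given $\Hc_k\vee\Ec$, this piece of $B$ is a Brownian motion. The increments of $(B^1,\dots,B^N,W)$ after $t_k$ are independent of $\Hc_k\vee\sigma(J_k)$. Hence $\eta_k=\Delta_kB-\Delta_kB^{J_k}$ is $\Hc_{k+1}$-measurable and satisfies
\begin{equation}\label{eta}
\E[\eta_k\mid\Hc_k]=0,\qquad\E[|\eta_k|^2\mid\Hc_k]=h\,\omega_{|S_k|}.
\end{equation}
Here $\omega_l$ is the mean squared $\Wc_2$ distance between the standard Gaussian law and the empirical measure of $l$ independent samples from it. The sequence $\omega_l$ is bounded and tends to zero.

\smallskip\noindent\textbf{Step III.} \emph{A mean-field particle.} Before drawing $J_0$, draw $\hat X_{t_0}$ with conditional law $\pi_0$ given $\Ec$, optimally coupled with $X^{J_{-1}}_{t_0}$. On $[t_k,t_{k+1}]$, let $\hat X$ solve \eqref{state} with the action $\alpha_k$ and the noises $(B,W)$, where $\gamma_s$ is the law of $(\hat X_s,\alpha_k)$ given $\Ec$.

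The pair $(\hat X_{t_k},\alpha_k)$ is $\Hc_k$-measurable, so $\gamma_{t_k}$ is $\Ec_{t_k}$-measurable. Given $\Ec$, this pair is independent of the next piece of $B$. Consequently, given $\Ec_{t_k}$, the process $\hat X$ is the frozen system from $(t_k,\gamma_{t_k})$. Since $V$ satisfies \eqref{frozen},
\begin{equation}\label{shadow}
\E\Big[\int_{t_0}^TF(s,\gamma_s)\,ds+G(\pi_T)\Big]\le V(t_0,\pi_0).
\end{equation}

By \eqref{lyap}, $\E\theta_R(\hat X_s)\le e^{C_0T}\Theta_R(\pi_0)$ for all $R$. Hence, uniformly in all our choices, $|\hat X_s|^2$ and $\|\gamma_s\|_2^2$ are uniformly integrable, and $(\hat X_s,\gamma_s)$ is tight in $\R^n\times\Pc_2(S)$. The continuity of the data now has two consequences.
\begin{itemize}
\item[(a)] Changing the time and the action in $\Sigma(s,\hat X_s,\alpha_k,\gamma_s)$ by $o(1)$ in measure changes its value by $o(1)$ in $L^2(ds\otimes d\P)$.
\item[(b)] Changing the arguments of $F(s,\gamma_s)$ or $G(\pi_T)$ by $o(1)$ in measure changes their values by $o(1)$ in $L^1$.
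\end{itemize}

\noindent\textbf{Step IV.} \emph{Comparison.} Put $d_k=\E|\hat X_{t_k}-Q_{t_k}|^2$, so that $d_0=o(1)$. Put also
\[\hat\Sigma_k=\Sigma(t_k,\hat X_{t_k},\alpha_k,\gamma_{t_k}),\qquad\Sigma_k=\Sigma(r_k,z_k^{J_k},\beta_k).\]
By (a) and the Lipschitz condition, the coefficients of $\hat X$ can be replaced by $\hat\Sigma_k$ with an error $o(1)$ in $L^2$. Thus, up to such an error,
\[\hat X_{t_l}-Q_{t_l}=\hat X_{t_0}-Q_{t_0}+\sum_{k<l}(\hat\Sigma_k-\Sigma_k)\,(h,\Delta_kB^{J_k},\Delta_kW)+\sum_{k<l}\hat\sigma_k\eta_k .\]
By \eqref{eta}, the last sum is an $(\Hc_l)$-martingale. Its second moment is at most $h\sum_k\E[|\hat\sigma_k|^2\omega_{|S_k|}]$, which is $o(1)$ by \eqref{crowd} and uniform integrability. The Brownian terms in the first sum are martingale differences for $(\Hc_k\vee\sigma(J_k))$.

By \eqref{unif}, given $\Ec$, the pairs $(\hat X_{t_k},\alpha_k)$ and $z_k^{J_k}$ form a coupling of $\gamma_{t_k}$ and $\gamma^N_{\bz_k}$. Therefore
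\begin{equation}\label{close}
\E|\hat X_{t_k}-y_k^{J_k}|^2+\E\Wc_2^2(\gamma_{t_k},\beta_k)\le C(d_k+\eps^2+\E c_k).
\end{equation}
To pass from $\hat\Sigma_k$ to $\Sigma_k$, first change the time and the action, using (a) and \eqref{pen}. Then change the position and the law, using \eqref{close} and the Lipschitz condition. This gives $d_l\le o(1)+Ch\sum_{k<l}d_k$. Hence $\max_ld_l=o(1)$.

By \eqref{pen}, \eqref{close} and (b), the particles' running reward is at most $\E\int_{t_0}^TF(s,\gamma_s)ds+o(1)$. At the terminal time, $\E\Wc_2^2(\pi^N_{\bX_T},\pi_T)=o(1)$. In the supremum defining $g(\bX_T)$, only measures within distance $C/\sqrt M$ of $\pi^N_{\bX_T}$ matter. So (b) gives $\E g(\bX_T)\le\E G(\pi_T)+o(1)$. Together with \eqref{shadow}, this proves \eqref{limit}.\qed

\section{Counterexamples}

There is no common noise in these examples, and the running reward is zero.

\begin{Example}[Theorem 5.1 of \cite{BCP} fails]\label{E:BCP}
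We use the notation of that paper. Take $n=2$, $A=[-1,1]$, $b=(0,a)^\top$ and $\sigma=(1,0)^\top$. Let $g(x,\pi)=x_1m(\pi)$, where $m(\pi)=\int y_2\,\pi(dy)$. Their Assumptions (A1) and (A2) hold. We have $J(t,x,\pi,\alpha)=x_1\big(m(\pi)+\E\int_t^T\alpha_r\,dr\big)$, and so
\[V(t,x,\pi)=x_1m(\pi)+|x_1|(T-t).\]
In particular $V(0,0,\delta_0)=0$. In their randomized DPP from this point, the first coordinate at time $s$ is $B_s$, and the conditional law depends only on the Poisson measure. For every intensity, the right side therefore equals $(T-s)\E|B_s|$, which is positive for $0<s<T$. The error is in the proof of their Lemma 5.3, where an essential supremum is exchanged with an expectation over events that depend on $B$.
\end{Example}

\begin{Example}[The seed is needed in Theorem \ref{T:DPP}]\label{E:seed}
Take $T=2$, $A=[-1,1]$ and $dX_s=\alpha_s1_{s\ge1}\,ds$. Let $G$ be the indicator of the single measure $\frac12(\delta_{-1}+\delta_1)$. Allow only controls adapted to $X_t$ and the increments of $B$ after $t$. From $(0,\delta_0)$, the control equal to $\operatorname{sgn}B_1$ after time $1$ earns $1$. From $(1,\delta_0)$, the requirement $|X_2|=1$ forces $\alpha$ to be constant in time. Then $X_2$ is deterministic by Blumenthal's zero--one law, and so the value is $0$. Since $\pi_1=\delta_0$ for every control, the DPP fails.
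\end{Example}

\begin{Example}[Weak and strong values differ]\label{E:weak}
Take $A=\{-1,1\}$, $dX^1=\alpha\,dB$ and $dX^2=(|X^1|-\alpha X^1)\,ds$, starting from $0$. Let $G(\pi)=1$ if $\pi(x_2=0)=1$, and $G(\pi)=0$ otherwise. The gain is $1$ exactly when $X^1$ solves Tanaka's equation. That equation has a weak solution, but none adapted to $B$ and an independent seed. So the weak value is $1$, whereas $V=0$.
\end{Example}

\begin{Example}[No universal randomization for upper semicontinuous rewards]\label{E:usc}
Take $T=1$, $A=[0,1]$, $dX=\alpha\,ds$ and $X_0=0$. For $z\in[0,1]$, let $G_z(\pi)=\pi(\{z\})$. This reward is bounded and upper semicontinuous, and the value is $1$. Consider any randomized system whose reference probability $\P$ does not depend on $z$. Then $\P(X_1=z)=0$ for all but countably many $z$. For those $z$, every probability absolutely continuous with respect to $\P$ earns $0$.
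\end{Example}

\begin{Example}[Supersolutions must be tested on joint laws]\label{E:visc}
Take $A=[-1,1]$ and $dX=\alpha\,ds$, and let $G$ be the minimum of $1$ and the standard deviation. Put $u(t,\pi)=0$ if $\pi$ is a Dirac mass, and $u(t,\pi)=1$ otherwise. Then $u$ is lower semicontinuous and $u(T,\cdot)\ge G$.

Suppose that $u-\phi$ has a minimum at $(t,\pi)$, with $\phi$ action-free and $t<T$. Given $\gamma$ with $\gamma^1=\pi$, move each point $x$ with velocity equal to the mean action at $x$. For a short time $u$ stays constant, and so $\Lc\phi(t,\gamma)\le0$. Thus $u$ passes every action-free supersolution test. Yet $u(t,\delta_0)=0<1\wedge(T-t)=V(t,\delta_0)$ for $t<T$.
\end{Example}

\end{document}
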